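\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{A short proof of Alesker's theorem on the quaternionic
Monge-Amp\`ere equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\pt{\partial}
\def\Ome{\Omega}
\def\Lam{\Lambda}
\def\qed{ Q.E.D.}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Alesker solved the quaternionic Calabi problem on compact hypercomplex
manifolds carrying a flat hyperK\"ahler metric. We give a short proof of
his theorem which quotes only linear elliptic theory. No separate
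uniform estimate is needed: the maximum principle shows that a suitably
normalized solution satisfies $|\Delta\phi|\leq C\phi$, and Harnack's
inequality then bounds $\phi$ and $\Delta\phi$ together. The
$C^{2,\alpha}$ estimate is proved directly, from the same differential
inequality as the bound on $\Delta\phi$.
\end{abstract}

\tableofcontents \setcounter{section}{-1}

\section{Introduction.}
Alesker and Verbitsky \cite{AV10} proposed a quaternionic counterpart of
the Calabi conjecture, whose complex form had been settled by Yau
\cite{Y}. Alesker \cite{A} proved it for manifolds with a flat
hyperK\"ahler metric. Later Gentili and Zhang \cite{GZ} treated more
general equations on the same manifolds, Dinew and Sroka \cite{DS}
removed flatness, and Gentili and Vezzoni \cite{GV2} reached the locally
conformally hyperK\"ahler case. The purpose of this paper is to simplify
the proof of Alesker's theorem.

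We begin with the notions needed to state it. A {\itshape hypercomplex}
manifold $M^{4n}$ carries complex structures $I,J,K$ with $IJ=-JI=K$;
they act on tangent vectors from the right. Types of forms and the
operators $\pt,\bar\pt$ refer to $I$. We let $J$ act on forms by
$(J\theta)(X,\dots)=\theta(XJ,\dots)$ and put $\pt_J=J^{-1}\bar\pt J$.

\begin{definition}
A real symmetric bilinear form $h$ is {\itshape hyperhermitian} if it is
invariant under $I,J,K$. Its associated $(2,0)$-form is
$$\Ome_h(X,Y)=h(XJ,Y)-\sqrt{-1}\,h(XK,Y).$$
A hyperhermitian metric $h$ is {\itshape HKT} if $\pt\Ome_h=0$. It is
{\itshape hyperK\"ahler} if $I,J,K$ are parallel for its Levi-Civita
connection.
\end{definition}

\begin{theorem}[Alesker \cite{A}]\label{T:main}
Let $(M^{4n},I,J,K)$ be a compact connected hypercomplex manifold which
has a compatible flat hyperK\"ahler metric $g$. Let $\Ome_0=\Ome_G$,
where $G$ is a smooth HKT metric, and let $f\in C^\infty(M,\RR)$. Then
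there is exactly one constant $A$ for which the equation
\begin{equation}\label{E:main}
(\Ome_0+\pt\pt_J\phi)^n=Ae^f\Ome_0^n
\end{equation}
has a solution $\phi\in C^\infty(M,\RR)$.
\end{theorem}

\begin{remark}
(1) We also obtain the uniqueness of $\phi$ up to a constant and
Alesker's refinement in H\"older spaces; see Theorem \ref{T:holder}.

(2) The proof works for every smooth hyperhermitian metric $G$. This
generality is already known; see \cite{GZ}, \cite{GV1}.

(3) Other conventions for the signs of $\Ome_h$ and $\pt_J$ are absorbed
by replacing $\phi$ with $-\phi$.
\end{remark}

The continuity method reduces the theorem to a priori estimates. The
shortest earlier route known to us has three parts.
\begin{itemize}
\item A bound on $\|\phi\|_{C^0}$. This is a theorem in its own right,
proved by Moser iteration in \cite{AV10} and by other arguments in
\cite{AS}, \cite{S}.
\item A bound on $\Delta\phi$ in terms of $\|\phi\|_{C^0}$. In \cite{A}
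this needs a delicate inequality between third derivatives. Gentili and
Vezzoni \cite{GV1} avoid it by using a test function of the form
$\Delta\phi-a\phi$, up to a fixed smooth term.
\item A $C^{2,\alpha}$ bound. In \cite{A} this is a quaternionic
Evans-Krylov theorem, whose proof uses representation theory to put the
linearized operator in divergence form. Alternatively one can invoke the
real Evans-Krylov theorem together with Caffarelli's perturbation
theory, as in \cite{TWWY}.
\end{itemize}

Our main observation is that the first part can be omitted. We use the
test function of \cite{GV1}, but we keep the pointwise inequality which
it yields. With the normalization $\min\phi=1$ this inequality reads
$|\Delta\phi|\leq C\phi$. So $\phi$ is a positive solution of a linear
Schr\"odinger equation with bounded potential, and Harnack's inequality
gives $\max\phi\leq C$. In the complex case, the idea of deriving the
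uniform bound from a second order bound occurs in \cite{Y} and
\cite{TW}. There the second order bound is exponential in $\phi$, and
substantial further work is required. We are not aware of an earlier use
of the linear bound with Harnack's inequality for (\ref{E:main}).

The third part takes one page. The method is that of Evans \cite{E} and
Krylov \cite{K} (see \cite{GT}, \S17.4, and \cite{CC}, Chapter 6). We
shorten it by working in non-divergence form and by using a finite net
of directions in place of the usual decomposition into rank one
matrices.

The results we quote are all linear, and come from \cite{GT}: the
maximum principle, Schauder theory, and the two Harnack inequalities
stated below as Theorems \ref{T:harnack} and \ref{T:weak}. Sections
\ref{S:algebra} and \ref{S:flat} contain standard material (compare
\cite{AV06}) and rewrite (\ref{E:main}) in terms of real symmetric
matrices. The estimates occupy Sections \ref{S:second} and
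\ref{S:holder}, and Section \ref{S:proof} carries out the continuity
method.

\section{Quaternionic linear algebra.}\label{S:algebra}
Put $N=4n$ and fix a tangent space of $M$. Using $g$, we identify
symmetric bilinear forms with symmetric operators. The hyperhermitian
ones are those which commute with $I,J,K$. The symbols $\tr$, $\det$ and
$\|\cdot\|$ denote the real trace, determinant and operator norm. For a
symmetric form $S$ define the hyperhermitian form
$$P(S)(X,Y)=\tfrac14\big(S(X,Y)+S(XI,YI)+S(XJ,YJ)+S(XK,YK)\big).$$
Clearly $S\geq0$ implies $P(S)\geq0$. As an operator, $P(S)$ is the
average of the conjugates of $S$ by $1,I,J,K$. Therefore
\begin{equation}\label{E:trace}
\tr(H\,P(S))=\tr(HS)\quad\text{for every hyperhermitian }H.
\end{equation}

\begin{lemma}\label{L:det}
For hyperhermitian $h$ one has $\Ome_h^n=\mu(h)\,\Ome_g^n$, where
$\mu(h)$ is real, $\mu(h)^4=\det h$, and $\mu(h)>0$ if $h>0$.
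\end{lemma}
{\bf Proof.} The eigenspaces of $h$ are invariant under $I,J,K$. So the
space is an orthogonal sum of $n$ quaternionic lines, on which $h$ acts
by real scalars $\lambda_1,\dots,\lambda_n$. Accordingly
$\Ome_g=\sum\sigma_i$ and $\Ome_h=\sum\lambda_i\sigma_i$, where
$\sigma_i$ is a non-zero $(2,0)$-form on the $i$-th line. Since
$\sigma_i^2=0$, we can take $\mu(h)=\lambda_1\cdots\lambda_n$. \qed

\section{The equation in flat coordinates.}\label{S:flat}
From now on all metric notions refer to $g$. Since $g$ is flat and $M$
is compact, there is $\rho\in(0,1)$ such that every closed ball of
radius $\rho$ is isometric to a Euclidean ball. In these {\itshape flat
coordinates} $I,J,K$ are constant, and hence so is $P$. We write
$D^2\phi$ for the Hessian and $\Delta\phi=\tr D^2\phi$. A subscript
$\xi$ denotes the derivative along a constant vector $\xi$. Balls $B_r$
are closed.

\begin{lemma}\label{L:hess}
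For real $\phi\in C^2(M)$ one has $\pt\pt_J\phi=\Ome_{P(D^2\phi)}$.
\end{lemma}
{\bf Proof.} Let $S=D^2\phi$ and let $\theta$ be the $(1,0)$-form
$\pt_J\phi$. Then $\re\theta(X)=-\frac12d\phi(XJ)$, so
$$\re d\theta(X,Y)=\tfrac12\big(S(XJ,Y)-S(X,YJ)\big).$$
Since $\pt\theta(X,Y)=\frac12(d\theta(X,Y)-d\theta(XI,YI))$,
substitution gives
$$\re\pt\theta(X,YJ)=P(S)(X,Y)=\re\Ome_{P(S)}(X,YJ).$$
A $(2,0)$-form is determined by its real part. \qed

\medskip
We put
$$U=U_\phi=G+P(D^2\phi),\qquad\text{so that}\qquad
\tr U=\tr G+\Delta\phi.$$

\begin{proposition}\label{P:real}
A pair $(\phi,A)$ with $\phi\in C^2(M,\RR)$ solves (\ref{E:main}) if and
only if $A>0$ and, with $b=4\log A$,
\begin{equation}\label{E:real}
U>0,\qquad \log\det U=\log\det G+4f+b.
\end{equation}
\end{proposition}
{\bf Proof.} By Lemmas \ref{L:det} and \ref{L:hess}, equation
(\ref{E:main}) says that $\mu(U)=Ae^f\mu(G)$. Suppose it holds. At a
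minimum point of $\phi$ we have $U\geq G>0$, so $A>0$. Hence $\det U$
never vanishes, and $U>0$ everywhere because $M$ is connected. When $U$
and $A$ are positive, the two equations are equivalent by taking fourth
powers. \qed

\section{Second order estimate.}\label{S:second}
In this section and the next one, $\phi\in C^4(M)$ satisfies $U>0$ and
is normalized by
$$\min_M\phi=1.$$
We put
$$F=\log\det U,\qquad Lv=\tr(U^{-1}D^2v).$$
The letter $C$ denotes various positive constants which depend only on
$(M,g)$, $G$ and an upper bound for $\|F\|_{C^2}$. Since $U^{-1}$ is
hyperhermitian, (\ref{E:trace}) gives $Lv=\tr(U^{-1}P(D^2v))$. In
particular
\begin{equation}\label{E:Lphi}
L\phi=N-\tr(U^{-1}G)\leq N-C^{-1}\tr U^{-1}.
\end{equation}
Both of our estimates rest on the next lemma.

\begin{lemma}\label{L:key}
In flat coordinates, for every constant unit vector $\xi$,
\begin{align}
L\phi_\xi&=F_\xi-\tr(U^{-1}G_\xi),\label{E:first}\\
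L\phi_{\xi\xi}&\geq-C(1+\tr U^{-1}).\label{E:key}
\end{align}
\end{lemma}
{\bf Proof.} We have $F_\xi=\tr(U^{-1}U_\xi)$ and
$U_\xi=G_\xi+P(D^2\phi_\xi)$, which gives (\ref{E:first}).
Differentiating again,
$$F_{\xi\xi}=\tr(U^{-1}U_{\xi\xi})-\tr\big((U^{-1/2}U_\xi U^{-1/2})^2\big)
\leq\tr(U^{-1}G_{\xi\xi})+L\phi_{\xi\xi}.$$
This gives (\ref{E:key}). \qed

\medskip
The following is the Harnack inequality for the operator $\Delta-V$,
with the bounded potential $V=\Delta v/v$.

\begin{theorem}[\cite{GT}, Theorem 8.20]\label{T:harnack}
Let $r\leq1$, and let $v>0$ be a $C^2$ function on $B_{4r}\subset\RR^N$
with $|\Delta v|\leq\kappa v$. Then $\max_{B_r}v\leq c\min_{B_r}v$,
where $c$ depends only on $N$ and $\kappa$.
\end{theorem}

\begin{theorem}\label{T:second}
One has $1\leq\phi\leq C$ and $C^{-1}\leq U\leq C$.
\end{theorem}
{\bf Proof.} Summing (\ref{E:key}) over an orthonormal basis gives
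$L\Delta\phi\geq-C(1+\tr U^{-1})$. By (\ref{E:Lphi}) we can choose a
constant $0<a\leq C$ such that
$$L(\Delta\phi-a\phi)\geq\tr U^{-1}-C.$$
At a maximum point $z$ of $\Delta\phi-a\phi$ the left hand side is
non-positive, so the eigenvalues of $U(z)$ are at least $C^{-1}$. Their
product is $e^{F(z)}\leq C$, so they are also bounded above. Thus
$\Delta\phi(z)\leq C$, and $\Delta\phi-a\phi\leq C$ on all of $M$. On
the other hand $\Delta\phi>-\tr G$, because $U>0$. Since $\phi\geq1$, we
conclude that
\begin{equation}\label{E:schr}
|\Delta\phi|\leq C\phi.
\end{equation}

Apply Theorem \ref{T:harnack} on a fixed finite cover of the connected
manifold $M$ by balls of radius $\rho/4$. It gives
$\max\phi\leq C\min\phi=C$. Now (\ref{E:schr}) yields $\tr U\leq C$, and
then $\det U=e^F\geq C^{-1}$ yields $U\geq C^{-1}$. \qed

\begin{remark}
On a non-flat compact hyperK\"ahler manifold, the proof of Theorem 4.1
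in \cite{GV1} also gives (\ref{E:schr}) before its last step. So the
separate uniform estimate can be omitted there too.
\end{remark}

\section{$C^{2,\alpha}$-estimate.}\label{S:holder}
We keep the notation and assumptions of Section \ref{S:second}.

\begin{theorem}\label{T:c2a}
There is $\alpha\in(0,1)$, depending on the same data as $C$, such that
$\|\phi\|_{C^{2,\alpha}(M)}\leq C$.
\end{theorem}

The proof uses the weak Harnack inequality of Krylov and Safonov.

\begin{theorem}[\cite{GT}, Theorem 9.22]\label{T:weak}
Let $H$ be a continuous field of symmetric matrices on
$B_{2r}\subset\RR^N$ with $\Lam^{-1}\leq H\leq\Lam$. Let $v\geq0$ be a
$C^2$ function on $B_{2r}$ with $\tr(HD^2v)\leq\kappa$, where
$\kappa\geq0$. Then
$$\Big(\frac1{|B_r|}\int_{B_r}v^p\Big)^{1/p}\leq
c\,\big(\min_{B_r}v+\kappa r^2\big),$$
where $p,c>0$ depend only on $N$ and $\Lam$.
\end{theorem}

We also need a version of \cite{CC}, Lemma 6.4, which involves only
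finitely many directions.

\begin{lemma}\label{L:net}
For every $\Lam\geq1$ there is a finite set $\Xi\subset\RR^N$ of unit
vectors with the following property. If $S,H$ are symmetric,
$\Lam^{-1}\leq H\leq\Lam$, $s\geq0$, and
$$\tr(HS)\geq-s,\qquad S(\xi,\xi)\leq s\quad\text{for all }\xi\in\Xi,$$
then $\|S\|\leq4N\Lam^2s$.
\end{lemma}
{\bf Proof.} Let $\varepsilon=1/(4N\Lam^2)$ and let $\Xi$ be a finite
$\varepsilon$-dense subset of the unit sphere. Then every eigenvalue
$\lambda_i$ of $S$ is at most $m=s+2\varepsilon\|S\|$. In an orthonormal
eigenbasis of $S$ we have $\sum H_{ii}\lambda_i\geq-s$ with
$\Lam^{-1}\leq H_{ii}\leq\Lam$. So every negative eigenvalue satisfies
$\Lam^{-1}|\lambda_j|\leq s+N\Lam m$. Hence
$$\|S\|\leq\Lam s+N\Lam^2m\leq2N\Lam^2s+\tfrac12\|S\|.$$
The lemma follows. \qed

\medskip
{\bf Proof of Theorem \ref{T:c2a}.} By Theorem \ref{T:second} we can fix
$1\leq\Lam\leq C$ with $\Lam^{-1}\leq U\leq\Lam$. Let $\Xi$ be given by
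Lemma \ref{L:net}. We work in flat coordinates on balls $B_r$,
$r\leq\rho$, centered at an arbitrary point $x_0$. For $\xi\in\Xi$ put
$u^\xi=U(\xi,\xi)$. This function is $G(\xi,\xi)$ plus the average of
the pure second derivatives of $\phi$ along $\xi,\xi I,\xi J,\xi K$. So
(\ref{E:key}) gives
\begin{equation}\label{E:sub}
Lu^\xi\geq-C.
\end{equation}
For $x,y\in B_\rho$ the concavity of $\log\det$ gives
$$\tr\big(U(y)^{-1}(U(x)-U(y))\big)\geq F(x)-F(y)\geq-C|x-y|.$$
Hence, by Lemma \ref{L:net},
\begin{equation}\label{E:onesided}
\|U(x)-U(y)\|\leq C\Big(|x-y|+\max_{\xi\in\Xi}
\big(u^\xi(x)-u^\xi(y)\big)^+\Big),
\end{equation}
where $t^+=\max(t,0)$.

We claim that the increasing function
$$\eta(r)=r+\sum_{\xi\in\Xi}\osc_{B_r}u^\xi$$
decays like a power of $r$. Let $2r\leq\rho$ and put
$\delta=\eta(2r)-\eta(r)$; note that $\delta\geq r\geq r^2$. The
functions $v^\xi=\max_{B_{2r}}u^\xi-u^\xi$ are non-negative on $B_{2r}$.
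They satisfy $Lv^\xi\leq C$ by (\ref{E:sub}), and
$$\min_{B_r}v^\xi=\max_{B_{2r}}u^\xi-\max_{B_r}u^\xi\leq\delta.$$
By Theorem \ref{T:weak}, the mean value of $\sum_{\xi\in\Xi}(v^\xi)^p$
over $B_r$ is at most $C\delta^p$. So there is a single point
$y\in B_r$ with $v^\xi(y)\leq C\delta$ for all $\xi\in\Xi$. For every
$x\in B_{2r}$ we then have
$$u^\xi(x)-u^\xi(y)\leq v^\xi(y)\leq C\delta,$$
and (\ref{E:onesided}) gives $\|U(x)-U(y)\|\leq C\delta$. Thus
$\eta(2r)\leq C_1\delta$ for a constant $2<C_1\leq C$. In other words,
$$\eta(r)\leq2^{-\alpha}\eta(2r),\qquad\text{where }
2^{-\alpha}=1-1/C_1.$$
Since $\eta(\rho)\leq C$, iteration gives $\eta(r)\leq Cr^\alpha$ for
$r\leq\rho$, as claimed.

Now (\ref{E:onesided}) gives $\|U(x)-U(x_0)\|\leq C|x-x_0|^\alpha$ for
$x\in B_\rho$. As $x_0$ was arbitrary, $\Delta\phi=\tr U-\tr G$ is
bounded in $C^{0,\alpha}(M)$. The Schauder estimate for $\Delta$
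(\cite{GT}, Theorem 4.6) and the bound $1\leq\phi\leq C$ finish the
proof. \qed

\section{Proof of the main theorem.}\label{S:proof}
We use the continuity method in its usual form with an unknown constant
(see e.g.\ \cite{TW}). Fix an integer $k\geq2$, a number
$\beta\in(0,1)$, and $f\in C^{k,\beta}(M)$. Let $T$ be the set of
$t\in[0,1]$ for which the problem
\begin{equation}\label{E:path}
U_\phi>0,\qquad\log\det U_\phi=\log\det G+4tf+b
\end{equation}
has a solution $(\phi,b)\in C^{k+2,\beta}(M)\times\RR$. The pair $(0,0)$
shows that $0\in T$.

\begin{lemma}\label{L:max}
Let $H$ be a continuous field of positive definite symmetric operators
on $M$. If $\psi\in C^2(M)$ and $\tr(HD^2\psi)$ equals a constant $c$,
then $c=0$ and $\psi$ is constant.
\end{lemma}
{\bf Proof.} Evaluating at a maximum and at a minimum of $\psi$ gives
$c=0$. Then the strong maximum principle (\cite{GT}, Theorem 3.5)
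applies. \qed

\begin{proposition}\label{P:open}
The set $T$ is open in $[0,1]$.
\end{proposition}
{\bf Proof.} Fix $x_0\in M$, and let $E\subset C^{k+2,\beta}(M)$ be the
hyperplane of functions vanishing at $x_0$. We may take our solutions in
$E$. The map $(\phi,b)\mapsto\log\det U_\phi-b$ is smooth from an open
subset of $E\times\RR$ to $C^{k,\beta}(M)$. Its differential is
$(\psi,c)\mapsto L\psi-c$, which is injective by Lemma \ref{L:max}.

The operator $L$ is joined to $\Delta$ by a segment of elliptic
operators with $C^{k,\beta}$ coefficients. So by Schauder theory
$L\colon C^{k+2,\beta}(M)\to C^{k,\beta}(M)$ is Fredholm of index zero.
Restricting to $E$ lowers the index by one, and the variable $c$ raises
it by one. Hence the differential is an isomorphism, and the inverse
function theorem applies. \qed

\begin{proposition}\label{P:closed}
The set $T$ is closed.
\end{proposition}
{\bf Proof.} Let $(\phi,b)$ solve (\ref{E:path}), with $\min\phi=1$. We
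have $U\leq G$ at a maximum of $\phi$ and $U\geq G$ at a minimum, so
$|b|\leq4\|f\|_{C^0}$. Thus $F=\log\det G+4tf+b$ is bounded in
$C^{k,\beta}$ independently of $t$. Theorems \ref{T:second} and
\ref{T:c2a} give $C^{-1}\leq U\leq C$ and
$\|\phi\|_{C^{2,\alpha}}\leq C$.

Now apply the interior Schauder estimates (\cite{GT}, Chapter 6) to the
linear equation (\ref{E:first}). If $\phi$ is bounded in
$C^{m+2,\gamma}$ and $F$ in $C^{m+1,\gamma}$, where $m\geq0$ and
$0<\gamma<1$, they bound $\phi$ in $C^{m+3,\gamma}$. Taking
$(m,\gamma)=(0,\alpha)$ bounds $\phi$ in $C^{3,\alpha}$, and hence in
$C^{2,\beta}$. Taking $\gamma=\beta$ and $m=0,\dots,k-1$ then bounds
$\phi$ in $C^{k+2,\beta}$, uniformly in $t$.

If $t_j\in T$ and $t_j\to t$, a subsequence of the corresponding
solutions therefore converges in $C^{k+2}(M)\times\RR$. The limit lies
in $C^{k+2,\beta}(M)\times\RR$, satisfies $U\geq C^{-1}$, and solves
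(\ref{E:path}). \qed

\medskip
We arrive at the following statement, which contains Theorem
\ref{T:main}.

\begin{theorem}\label{T:holder}
Let $M$ be as in Theorem \ref{T:main}, let $G$ be a smooth
hyperhermitian metric, and put $\Ome_0=\Ome_G$. Let
$f\in C^{k,\beta}(M)$ with $k\geq2$ and $0<\beta<1$. Then (\ref{E:main})
has a $C^2$ solution $\phi$ for exactly one constant $A$, and $A>0$. The
solution is unique up to an additive constant and lies in
$C^{k+2,\beta}(M)$. It is smooth if $f$ is smooth.
\end{theorem}
{\bf Proof.} By Propositions \ref{P:open} and \ref{P:closed} we have
$1\in T$. By Proposition \ref{P:real} this gives a solution of
(\ref{E:main}) in $C^{k+2,\beta}(M)$ with $A>0$.

Any two $C^2$ solutions of (\ref{E:main}) give solutions $(\phi_0,b_0)$
and $(\phi_1,b_1)$ of (\ref{E:real}). Subtracting the two equations and
using (\ref{E:trace}), we get
$$\tr\big(HD^2(\phi_1-\phi_0)\big)=b_1-b_0,\qquad
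H=\int_0^1\big((1-s)U_{\phi_0}+sU_{\phi_1}\big)^{-1}ds.$$
By Lemma \ref{L:max}, $b_1=b_0$ and $\phi_1-\phi_0$ is constant. If $f$
is smooth, then this unique solution lies in $C^{k+2,\beta}(M)$ for
every $k$. \qed

\begin{remark}
When $G$ is HKT we recover the value of $A$ given in \cite{A}. Indeed,
$\pt\Ome_0=0$ implies that
$(\Ome_0+\pt\pt_J\phi)^n-\Ome_0^n=\pt\theta$ for a $(2n-1,0)$-form
$\theta$. Since $\Ome_g$ is closed,
$\pt\theta\wedge\bar\Ome_g^n=d(\theta\wedge\bar\Ome_g^n)$, and Stokes'
theorem gives
$$A\int_Me^f\,\Ome_0^n\wedge\bar\Ome_g^n=\int_M\Ome_0^n\wedge\bar\Ome_g^n.$$
\end{remark}

\end{document}
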